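\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Left}{\mathtt{L}}
\newcommand{\Right}{\mathtt{R}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\Sch}{Sch}

\begin{document}

\title{The Hecke symmetrizer and the left-right duality for colored lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson and Westerlund proved that two families of colored lattice models, one with paths moving to the right and one with paths moving to the left, have the same partition functions. Their theorem contains the Gamma-Delta duality for metaplectic ice. Its proof rests on a Yang--Baxter equation for rows of mixed type, which is verified by computer.

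In this paper we give a short proof by hand. Both partition functions are the same coefficient of a Hecke-symmetrized tensor, and the two models expand this tensor along its last and its first factor, as in the Laplace expansion of a determinant. We also shorten the proof that, in the crystal limit, the duality is realized on states by the Sch\"utzenberger involution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
In this paper we give a new proof of the left-right duality of Gustafsson and Westerlund \cite{GW}. The duality concerns $r$ colored paths in a grid with $r$ rows and $Nm$ columns, where $m$ is the number of colors. The paths enter from above in the columns $\mu_1>\dots>\mu_r$, and a path of color $\sigma_i$ leaves at the end of row $i$. They travel down and to the right in one model, and down and to the left in the other. Let $Z^{\Right}_{\mu,\sigma}(\z)$ and $Z^{\Left}_{\mu,\sigma}(\z)$ be the two partition functions, as defined in Section~\ref{sec:models}. Besides the row parameters $\z=(z_1,\dots,z_r)$ they depend on parameters $q$, $\Phi$ and $\X_{i,j}$. We write $w_0$ for the reversal of a tuple.

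\begin{maintheorem}[{\cite[Theorem A]{GW}}]\label{thm:A}
For all $Nm>\mu_1>\dots>\mu_r\geq 0$ and every $r$-tuple $\sigma$ of colors, with repetitions allowed,
\[
Z^{\Right}_{\mu,\sigma}(\z)=(z_1\cdots z_r)^N\,Z^{\Left}_{\mu,w_0\sigma}(w_0\z).
\]
\end{maintheorem}

A determinant can be expanded along its first row or along its last row, and we show that Theorem~\ref{thm:A} is an identity of the same kind. Let $V$ have a basis $u_x$ indexed by $x\in\mathbb Z$. The Hecke algebra of $S_r$ acts on $V^{\otimes r}$, and the role of the determinant is played by
\begin{equation}\label{eq:det}
\sum_{w\in S_r}T_w\,(u_{\mu_1}\otimes\dots\otimes u_{\mu_r}).
\end{equation}
Splitting off the last tensor factor produces a right-moving row. By symmetry, splitting off the first produces a left-moving row. Hence both sides of Theorem~\ref{thm:A}, and indeed the partition functions for all mixtures of the two row types, are coefficients of \eqref{eq:det}. The precise statement is Theorem~\ref{thm:formula}.

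The second main result of \cite{GW} refines the duality to individual states in the crystal limit. Here the systems $\mathfrak S$ are the sets of states described in Section~\ref{sec:crystal-models}.

\begin{maintheorem}[{\cite[Theorem B]{GW}}]\label{thm:B}
For the crystal models, applying the Sch\"utzenberger involution to the tableau of a state defines a bijection $\Sch:\mathfrak S^{\Right}_{\lambda+\rho,\sigma}\to\mathfrak S^{\Left}_{\lambda+\rho,w_0\sigma}$, and
\[
\wt(\Sch(\mathfrak s))(\z)=\wt(\mathfrak s)(w_0\z).
\]
\end{maintheorem}

No result of \cite{GW} is used in either proof. For Theorem~\ref{thm:A} we need only basic facts about reduced words in $S_r$. For Theorem~\ref{thm:B} we also quote the classical factorization \eqref{eq:KB} of the Sch\"utzenberger involution.

\subsection{Background and motivation}
The metaplectic case of Theorem~\ref{thm:A} is the $\Gamma$-$\Delta$ duality. It was first proved by a long combinatorial argument in the book of Brubaker, Bump and Friedberg \cite{BBF}. Brubaker, Buciumas, Bump and Gray \cite{BBBGray} later deduced it from a Yang--Baxter equation that exchanges a $\Gamma$ row with a $\Delta$ row.

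The general right-moving family comes from \cite{BBBG:duality} and the left-moving one from \cite{GW}, where the strategy of \cite{BBBGray} is extended as follows. A table of mixed $R$-vertex weights is written down. Its Yang--Baxter equation is reduced by a twisting argument to one choice of parameters, then to three colors, and is then checked with a computer algebra system. Repeated train arguments finish the proof. We need none of these steps. The one relation of Yang--Baxter type that remains is the braid relation in Lemma~\ref{lem:hecke}, which takes a few lines. We do not reprove the solvability results of \cite{GW}, which are of independent interest.

Several ingredients of our argument are known. Up to conventions, the action of the affine Hecke algebra on $V^{\otimes r}$ is that of Ginzburg, Reshetikhin and Vasserot \cite{GRV}, and \eqref{eq:det} is a quantum wedge in the sense of Kashiwara, Miwa and Stern \cite{KMS}. Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG:vertex} twisted this action, and showed that infinite rows of metaplectic ice act on the resulting Fock space as half-vertex operators. For the $p$-adic meaning of these spaces see \cite{Buciumas} and the references there. It is also well understood that the $\Gamma$ and $\Delta$ formulas for a Whittaker integral come from two chains of parabolic subgroups; see the introduction of \cite{BBBGray}.

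The closest earlier result that we know is the metaplectic Tokuyama theorem of Pusk\'as \cite[Theorem 2]{Puskas}. It equates a sum over Gelfand--Tsetlin patterns with the sum of the Demazure--Lusztig operators of \cite{CGP} applied to a monomial. Her proof, like ours, comes down to the action of a product $T_{k-1}\cdots T_1$. Theorem~\ref{thm:formula} is a formula of the same type for the whole family and for all row types. What keeps our computation short is that we work modulo the wedge relations and add one column at a time, so that each step reads off one or two vertex weights. For bosonic relatives of such formulas see \cite{Takeyama, Bhattacharya}.

\subsection{Crystal specialization}
For Theorem~\ref{thm:B} we keep the plan of \cite{GW}. States are encoded by Gelfand--Tsetlin patterns, adjacent rows are exchanged by Berenstein--Kirillov involutions, and colors are followed by sorting operators, an idea that goes back to \cite{BBBG:demazure}. The main difficulty is to show that a row exchange has the right effect on the colors. In \cite{GW} this is done by a decomposition into blocks and a rewriting algorithm with six cases. A diagrammatic row exchange for closely related models appears in \cite{XXZ}. Our contribution to this part is to replace the blocks and the algorithm by the single identity \eqref{eq:local}.

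\subsection{Outline}
Section~\ref{sec:models} recalls the models. Theorem~\ref{thm:A} is proved in Section~\ref{sec:duality} and Theorem~\ref{thm:B} in Section~\ref{sec:crystal}. These two sections are independent of each other.

\section{The families of lattice models}\label{sec:models}

\subsection{Setup}
The definitions in this section are those of \cite[Section 2]{GW}. The colors are $1,\dots,m$. Put $t=q^2$, and let the parameters $\X_{i,j}$ satisfy
\begin{equation}\label{eq:X}
\X_{i,i}=-t,\qquad \X_{i,j}\X_{j,i}=t\quad(i\neq j).
\end{equation}
We work over the field $\mathcal F$ of rational functions in $q$, $\Phi$ and the $\X_{i,j}$ with $i<j$. Partition functions are Laurent polynomials in these variables and the $z_i$, so identities between them may be specialized, for instance to metaplectic or Iwahori ice.

Rows are numbered $1,\dots,r$ downwards and columns $0,\dots,Nm-1$ from right to left. For $x,y\in\mathbb Z$ set
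\[
c(x)=m-(x\bmod m)\in\{1,\dots,m\},\qquad \X(x,y)=\X_{c(x),c(y)}.
\]
A horizontal edge is empty or carries one color. A vertical edge in column $x$ is empty or carries the color $c(x)$.

Each row has a type, $\Right$ or $\Left$. In type $\Right$ the \emph{input} of a vertex is its left edge and the \emph{output} is its right edge; in type $\Left$ these are interchanged. In a row with parameter $z$ and a column of color $j$, the vertices of nonzero weight are the following, where $i$ is any color.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|cc}
 &\text{input}&\text{top}&\text{output}&\text{bottom}&\text{type }\Right&\text{type }\Left\\ \hline
\mathtt a_1&\varnothing&\varnothing&\varnothing&\varnothing&1&1\\
\mathtt a_2&i&j&i&j&\Phi\,\X_{i,j}\,z^{\delta_{ij}}&\Phi\,\X_{j,i}\,z^{-\delta_{ij}}\\
\mathtt b_1&\varnothing&j&\varnothing&j&\Phi&\Phi\\
\mathtt b_2&i&\varnothing&i&\varnothing&z^{\delta_{ij}}&z^{-\delta_{ij}}\\
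\mathtt c_1&j&\varnothing&\varnothing&j&\Phi(1-t)z&\Phi(1-t)\\
\mathtt c_2&\varnothing&j&j&\varnothing&1&z^{-1}
\end{array}
\]

\subsection{Boundary conditions and fusion}
Fix row types $\Theta\in\{\Left,\Right\}^r$, columns $Nm>\mu_1>\dots>\mu_r\geq0$ and colors $\sigma=(\sigma_1,\dots,\sigma_r)$. The top boundary is occupied exactly in the columns $\mu_i$, and the bottom boundary is empty. Row $i$ has type $\Theta_i$ and parameter $z_i$. It is empty at its input end and carries $\sigma_i$ at its output end. The weight of a state is the product of its vertex weights, and $Z^\Theta_{\mu,\sigma}(\z)$ is the sum of the weights of all states. If all rows have the same type we write $\Right$ or $\Left$ for $\Theta$.

The \emph{fused} model treats each of the $N$ blocks of $m$ consecutive columns as a single column. It has the same partition function, except that \cite{GW} multiplies each fused vertex of type $\Left$ by $z$. This absorbs the factor $(z_1\cdots z_r)^N$ in Theorem~\ref{thm:A}.

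\subsection{Crystal models}\label{sec:crystal-models}
Take $\Phi=-v$, $t=1/v$ and $\X_{i,j}=-1$ for $i<j$, and let $v\to0$. Then the weight of $\mathtt b_1$ vanishes. So does that of $\mathtt a_2$, for $i<j$ in type $\Right$ and for $i>j$ in type $\Left$. It follows that no fused vertical edge of a state carries more than one color. Indeed, a lowest fused vertex with several colors on top would have an empty input. The first of these colors in the direction of motion would have to turn, and would then cross the second with weight zero.

The fused crystal models \cite[Section 2.4]{GW} thus have at most one color on every edge. Colors are conserved at each vertex, and the weights amount to three rules.
\begin{enumerate}
\item[(C1)] If the top edge is occupied, then so is the output.
\item[(C2)] If the top edge and the input are both occupied, then the output takes the larger of their colors in type $\Right$ and the smaller in type $\Left$.
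\item[(C3)] A vertex of type $\Right$ has weight $z$ if its left edge is occupied. A vertex of type $\Left$ has weight $z$ if its left edge is empty. All other allowed vertices have weight $1$.
\end{enumerate}
Let $\lambda$ be a partition with at most $r$ parts and let $\rho=(r-1,\dots,1,0)$. Place arbitrary fixed colors, not necessarily distinct, on top of the fused columns $\lambda+\rho$. We denote by $\mathfrak S^\Theta_{\lambda+\rho,\sigma}$ the set of crystal states with row types $\Theta$ and exit colors $\sigma$.

\section{The Hecke symmetrizer and the duality}\label{sec:duality}

A vertex contributes a factor $\Phi$ exactly when its bottom edge is occupied, and there are $r-i$ such vertices in row $i$. So every state contains the same factor $\Phi^{r(r-1)/2}$, and throughout this section we set $\Phi=1$.

\subsection{The Hecke action}
Let $V$ be the $\mathcal F$-vector space with basis $u_x$, $x\in\mathbb Z$. We omit tensor signs, so that $u_\mu=u_{\mu_1}\cdots u_{\mu_k}$ is a \emph{word} in $V^{\otimes k}$. Let $z_i$ act on words by adding $m$ to the $i$th index, and let $e_b=u_{m-b}$ for a color $b$. Then $u_x=z^{\lfloor x/m\rfloor}e_{c(x)}$ in $V$, and $V^{\otimes k}$ is a free $\mathcal F[z_1^{\pm1},\dots,z_k^{\pm1}]$-module on the words $e_\tau=e_{\tau_1}\cdots e_{\tau_k}$.

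Define an $\mathcal F$-linear operator $T$ on $V\otimes V$, together with $U=T+1-t$, by
\begin{gather}
T(u_xu_y)=\X(x,y)\,u_yu_x\qquad\text{for }0<x-y\leq m,\label{eq:T1}\\
Tz_1=z_2U.\label{eq:T2}
\end{gather}
The second equation is the Bernstein relation. For fixed $y$ it is an invertible recursion between $T(u_xu_y)$ and $T(u_{x+m}u_y)$, and \eqref{eq:T1} gives one initial value in each residue class of $x$. Hence $T$ exists and is unique. By uniqueness $T$ equals its conjugate by $z_1z_2$, so \eqref{eq:T2} also gives
\begin{equation}\label{eq:T3}
Tz_2^{-1}=z_1^{-1}U.
\end{equation}
For $0\leq x-y<m$ we have
\begin{equation}\label{eq:U}
U(u_yu_x)=z_2^{-1}T(u_{y+m}u_x)=\X(y,x)\,u_xu_y,\qquad\text{and in particular}\quad T(u_xu_x)=-u_xu_x.
\end{equation}
Let $T_i$ and $U_i$ denote $T$ and $U$ acting in positions $i$ and $i+1$ of $V^{\otimes k}$.

\begin{lemma}\label{lem:hecke}
We have $UT=t$, that is, $(T+1)(T-t)=0$. Moreover $T_1T_2T_1=T_2T_1T_2$.
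\end{lemma}

\begin{proof}
By \eqref{eq:T1}, \eqref{eq:U} and \eqref{eq:X}, the operator $UT$ acts as $t$ on $u_xu_y$ when $0\leq x-y<m$. By \eqref{eq:T2} and \eqref{eq:T3} we have $UTz_1=Uz_2U=z_1TU=z_1UT$. Hence $UT=t$ on all words.

Let $B=T_1T_2T_1-T_2T_1T_2$, acting on $V^{\otimes3}$. Expanding with $U_iT_i=t$ and \eqref{eq:T2} gives
\[
BT_1=-U_2B,\qquad BT_2=-U_1B,\qquad Bz_1=z_3(T_1U_2U_1-U_2U_1T_2)=z_3B.
\]
So $\ker B$ is stable under $z_1^{\pm1}$, under $T_i$ and under $T_i^{-1}=t^{-1}U_i$. Since $z_{i+1}=t^{-1}T_iz_iT_i$, it is stable under all $z_i^{\pm1}$.

For $m>x\geq y\geq0$, the operator $T$ sends $u_xu_y$ to a nonzero multiple of $u_yu_x$. Thus on a weakly decreasing word with indices in $[0,m)$, both terms of $B$ reverse the word and multiply it by the same three scalars. Such words therefore lie in $\ker B$. Applying the $T_i$ to them we reach all words with indices in $[0,m)$, and applying the $z_i^{\pm1}$ we reach all words.
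\end{proof}

Since $T_i$ and $T_j$ also commute for $|i-j|>1$, the product $T_w$ along a reduced word for $w\in S_k$ depends only on $w$. On $V^{\otimes k}$, for $k\geq1$, define
\[
A=\sum_{w\in S_k}T_w,\qquad C=T_{k-1}\cdots T_1,\qquad D=\sum_{j=1}^{k}T_{k-1}\cdots T_j,
\]
where empty products are $1$. On the empty word let $A=1$ and $D=0$. Then
\begin{equation}\label{eq:A}
A(T_i-t)=0,\qquad A=(A\otimes1)D,
\end{equation}
where $A\otimes1$ acts on the first $k-1$ positions. The first identity holds because pairing $w$ with $ws_i$ exhibits $1+T_i$ as a right factor of $A$. The second holds because each $w\in S_k$ is uniquely $w's_{k-1}\cdots s_j$ with $w'\in S_{k-1}$, and lengths add in this product.

\subsection{From Laplace expansions to the duality}
Define Laurent polynomials $W_{\mu,\tau}$ by
\[
Au_\mu=\sum_\tau W_{\mu,\tau}(z_1,\dots,z_r)\,e_\tau .
\]

\begin{theorem}\label{thm:formula}
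Given $\Theta\in\{\Left,\Right\}^r$, let $i_1,\dots,i_r$ list the rows of type $\Left$ from top to bottom, followed by the rows of type $\Right$ from bottom to top. Then
\[
\Bigl(\prod_{\Theta_i=\Left}z_i^N\Bigr)Z^\Theta_{\mu,\sigma}(\z)=W_{\mu,(\sigma_{i_1},\dots,\sigma_{i_r})}(z_{i_1},\dots,z_{i_r}).
\]
\end{theorem}

We prove this one row at a time. In what follows $z$ acts on the last letter of a word. For $g,g'\in V^{\otimes k}$ write $g\equiv g'$ if
\[
g-g'\in\sum_{i\leq k-2}(T_i-t)V^{\otimes k}.
\]
This relation is preserved by $z$ and by prefixing a letter, and by \eqref{eq:A} it implies $(A\otimes1)g=(A\otimes1)g'$. Since $U-1=T-t$, we have $U_ig\equiv g$ for $i\leq k-2$. Since $(T-t)u_xu_x=-(1+t)u_xu_x$, we have $u_xu_xf\equiv0$ for every nonempty word $f$.

The coefficients in the next lemma are the vertex weights of type $\Right$.

\begin{lemma}\label{lem:vertex}
For every $n\in\mathbb Z$ and every word $f$, possibly empty,
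\begin{align}
D(u_nf)&=u_nDf+C(u_nf),\label{eq:v1}\\
C(u_xu_nf)&=\X(x,n)\,u_nC(u_xf)\qquad(n<x\leq n+m),\label{eq:v2}\\
C(u_{n+m}f)&\equiv z\,C(u_nf)+(1-t)z\,u_nDf,\label{eq:v3}\\
C(u_{n+m}u_nf)&\equiv-tz\,u_nC(u_nf).\label{eq:v4}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:v1} separates the term $j=1$ of $D$, and \eqref{eq:v2} follows from \eqref{eq:T1}. For \eqref{eq:v3}, let $u_nf$ have length $k$. By \eqref{eq:T2} we have $Cz_1=z_kU_{k-1}\cdots U_1$. Replacing the $U_j$ by $T_j$ one at a time from the left gives
\[
U_{k-1}\cdots U_1=C+(1-t)\sum_{j=1}^{k-1}(T_{k-1}\cdots T_{j+1})(U_{j-1}\cdots U_1).
\]
The two bracketed products commute, and the second involves only $U_i$ with $i\leq k-2$, so it may be dropped modulo $\equiv$. The remaining sum sends $u_nf$ to $u_nDf$, which proves \eqref{eq:v3}. For \eqref{eq:v4}, apply \eqref{eq:v2} with $x=n+m$, then \eqref{eq:v3}, and use $u_nu_nDf\equiv0$.
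\end{proof}

Let $R_{\mu,\nu,b}(z)$ and $L_{\mu,\nu,b}(z)$ be the partition functions of a single row of type $\Right$ and $\Left$, with occupied top columns $\mu$, occupied bottom columns $\nu$, an empty input end and the color $b$ at the output end. Sets of columns are always listed in decreasing order.

\begin{proposition}[Laplace expansions]\label{prop:laplace}
For $k\geq1$ and $Nm>\mu_1>\dots>\mu_k\geq0$,
\[
Au_\mu=\sum_{\nu,b}R_{\mu,\nu,b}(z_k)\,(Au_\nu)\,e_b=z_1^N\sum_{\nu,b}L_{\mu,\nu,b}(z_1)\,e_b\,(Au_\nu).
\]
\end{proposition}

\begin{proof}
Consider a row of type $\Right$ on the columns $n-1,\dots,0$, for any $n\geq0$. Prescribe its leftmost edge and its top edges, and let $f$ be the word of occupied top columns. Let $F$ be the sum of $\wt(\mathfrak s)\,u_\nu e_b$ over all states $\mathfrak s$ whose rightmost edge is occupied, where $b$ is the color of that edge and $\nu$ lists the occupied bottom columns. We claim that
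\begin{equation}\label{eq:claim}
F\equiv\begin{cases}
Df&\text{if the leftmost edge is empty,}\\
C(u_xf)&\text{if it has color $c(x)$, where $n\leq x<n+m$.}
\end{cases}
\end{equation}
For $n=0$ this says $0=0$ and $e_{c(x)}=u_x$.

Now attach column $n$ on the left. The new leftmost edge is empty or has color $c(x)$ with $n<x\leq n+m$. The new vertex contributes its weight, and it prefixes $u_n$ if its bottom edge is occupied. By induction, the new sum is congruent to the corresponding entry of this table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ll|ll}
\text{new leftmost edge}&\multicolumn{2}{c|}{\text{new top edge empty}}&\multicolumn{2}{c}{\text{new top edge occupied}}\\ \hline
\varnothing&\mathtt a_1:&Df&\mathtt b_1,\mathtt c_2:&u_nDf+C(u_nf)\\
c(x),\ x<n+m&\mathtt b_2:&C(u_xf)&\mathtt a_2:&\X(x,n)\,u_nC(u_xf)\\
c(n+m)&\mathtt b_2,\mathtt c_1:&zC(u_nf)+(1-t)z\,u_nDf&\mathtt a_2:&-tz\,u_nC(u_nf)
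\end{array}
\]
Two entries are already in the form \eqref{eq:claim}, and the other four are the right-hand sides in Lemma~\ref{lem:vertex}. This proves the claim. Take $n=Nm$ with an empty leftmost edge and apply $A\otimes1$. By \eqref{eq:A} we obtain the first expansion.

The second expansion is its mirror image. Put $x^*=Nm-1-x$ for columns and $b^*=m+1-b$ for colors, so that $c(x^*)=c(x)^*$. The parameters $\X^*_{i,j}=\X_{j^*,i^*}$ again satisfy \eqref{eq:X}; let $T^*$, $A^*$ and $R^*$ be built from them. Reflection turns a row of type $\Left$ with parameters $(\X,z)$ into a row of type $\Right$ with parameters $(\X^*,z^{-1})$. The weights agree, except that a factor $z^{-1}$ moves from $\mathtt c_2$ to $\mathtt c_1$. A row has exactly one more $\mathtt c_2$ than $\mathtt c_1$, so
\begin{equation}\label{eq:mirror}
R^*_{\mu^*,\nu^*,b^*}(z^{-1})=z\,L_{\mu,\nu,b}(z).
\end{equation}

Let $M$ be the linear involution $u_{x_1}\cdots u_{x_k}\mapsto u_{x_k^*}\cdots u_{x_1^*}$. It satisfies $Mz_iM=z_{k+1-i}^{-1}$ and $Me_{b^*}=z^{N-1}e_b$. The operator $MTM$ satisfies \eqref{eq:T1} for $\X^*$, and it satisfies \eqref{eq:T2} because of \eqref{eq:T3}. Hence $MTM=T^*$, so $MT_iM=T^*_{k-i}$ and $MAM=A^*$. Applying $M$ to the first expansion of $A^*u_{\mu^*}$ therefore gives
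\[
Au_\mu=z_1^{N-1}\sum_{\nu,b}R^*_{\mu^*,\nu^*,b^*}(z_1^{-1})\,e_b\,(Au_\nu),
\]
and \eqref{eq:mirror} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:formula} and~\ref{thm:A}]
Comparing coefficients in Proposition~\ref{prop:laplace} gives
\begin{align*}
W_{\mu,(\tau,b)}(z_1,\dots,z_r)&=\sum_\nu R_{\mu,\nu,b}(z_r)\,W_{\nu,\tau}(z_1,\dots,z_{r-1}),\\
W_{\mu,(b,\tau)}(z_1,\dots,z_r)&=\sum_\nu z_1^NL_{\mu,\nu,b}(z_1)\,W_{\nu,\tau}(z_2,\dots,z_r).
\end{align*}
Row $1$ comes last in the list $i_1,\dots,i_r$ if it has type $\Right$, and first if it has type $\Left$. So Theorem~\ref{thm:formula} follows by cutting off the top row and using induction on $r$; for $r=0$ both sides are $1$. Taking all rows of one type, we get
\[
Z^{\Right}_{\mu,\sigma}(\z)=W_{\mu,w_0\sigma}(w_0\z)=(z_1\cdots z_r)^NZ^{\Left}_{\mu,w_0\sigma}(w_0\z).\qedhere
\]
\end{proof}

\begin{example}
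For $x>y$, the recursion \eqref{eq:T2} gives
\[
T(u_xu_y)=\X(x,y)\,u_yu_x+(1-t)\sum_{0<pm<x-y}u_{x-pm}u_{y+pm}.
\]
Let $m=3$, $\mu=(7,5,0)$ and $\tau=(2,1,3)$. Only $1$, $T_2$, $T_1T_2$ and $T_1T_2T_1$ contribute to the coefficient of $e_\tau$ in $Au_\mu$, and in this order they give
\[
W_{\mu,\tau}=z_1^2z_2+(1-t)z_1^2z_3+(1-t)^2z_1z_2z_3+t(1-t)(z_1z_2z_3+z_2z_3^2).
\]
Setting $t=1/v$ and restoring the factor $\Phi^3=-v^3$, we recover the common weight of the four left-moving and the five right-moving states in \cite[Figure 2]{GW}.
\end{example}

\section{Crystal states and the Sch\"utzenberger involution}\label{sec:crystal}

In this section all models are the fused crystal models, and $|x|$ is the sum of the entries of a tuple $x$.

\subsection{Gelfand--Tsetlin patterns}\label{sec:GT}
Draw each vertex with four occupied edges as two touching elbows, one joining the top to the output and one joining the input to the bottom. A state then consists of $r$ noncrossing \emph{strands}, which we number from left to right. A strand may change color where it touches another.

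Suppose that strands enter a row in the columns $x_1>\dots>x_k$ and go down from it in the columns $y_1>\dots>y_{k-1}$. By (C1) each strand moves at least one step. It must turn down no later than the column where the next strand enters, and the last strand in the direction of motion exits. So the possible $y$ are exactly those with
\begin{equation}\label{eq:interlace}
x_j>y_j\geq x_{j+1}\quad\text{in type }\Right,\qquad\qquad x_j\geq y_j>x_{j+1}\quad\text{in type }\Left,
\end{equation}
and (C2) then determines the colors. By (C3), the vertices of weight $z$ fill the intervals $(y_j-1,x_j)$ and $[0,x_k)$ in both types. Hence the row has weight $z^{|x|-|y|}$.

Let $n_i$ be the number of rows of type $\Right$ among the first $i$ rows. For $0\leq i<r$, list the occupied columns below row $i$, taking the top boundary for $i=0$, and subtract $r-j-n_i$ from the $j$th entry. This turns both conditions in \eqref{eq:interlace} into $x_j\geq y_j\geq x_{j+1}$. For each $\Theta$ we thus obtain a bijection from $\bigsqcup_\sigma\mathfrak S^\Theta_{\lambda+\rho,\sigma}$ to the Gelfand--Tsetlin patterns with top row $\lambda$. The \emph{tableau of a state} is the semistandard tableau whose entries $\leq r-i$ fill the shape given by row $i$ of this pattern. This is the correspondence used in \cite{GW}.

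To follow the colors, record the current colors of the $r$ strands as a tuple. Let $\pi_p$ put entries $p$ and $p+1$ of a tuple in weakly increasing order. These operators are idempotent, and $\pi_p$ commutes with $\pi_{p'}$ for $|p-p'|>1$. They also satisfy $\pi_p\pi_{p+1}\pi_p=\pi_{p+1}\pi_p\pi_{p+1}$, since both sides sort three entries. By (C2), a touching of strands $p$ and $p+1$ acts by $\pi_p$ in either row type. If a row has $l$ rows of type $\Left$ above it, then $x_j$ lies on strand $l+j$, and the row applies
\begin{equation}\label{eq:sort}
\begin{aligned}
&\pi_{l+j}\text{ for each $j$ with }y_j=x_{j+1},&&\text{in increasing order of $j$, in type }\Right,\\
&\pi_{l+j}\text{ for each $j$ with }y_j=x_j,&&\text{in decreasing order of $j$, in type }\Left.
\end{aligned}
\end{equation}

\subsection{Berenstein--Kirillov involutions}
Let $1\leq i<r$ and $n=r-i$. Let $x$, $y$, $h$ be rows $i-1$, $i$, $i+1$ of a pattern, so that their lengths are $n+1$, $n$, $n-1$. Put $h_0=+\infty$ and $h_n=-\infty$. The involution $\BK_n$ replaces $y$ by $y'$, where
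\begin{equation}\label{eq:BK}
y'_j=\alpha_j+\beta_j-y_j,\qquad \alpha_j=\max(x_{j+1},h_j),\qquad\beta_j=\min(x_j,h_{j-1}).
\end{equation}
By \cite[Theorem 2.1]{KB}, the Sch\"utzenberger involution on semistandard tableaux with entries at most $r$ is given on patterns by
\begin{equation}\label{eq:KB}
\Sch=\BK_1(\BK_2\BK_1)\cdots(\BK_{r-1}\cdots\BK_1).
\end{equation}

\begin{theorem}\label{thm:swap}
If $(\Theta_i,\Theta_{i+1})=(\Right,\Left)$, then $\BK_{r-i}$ induces a bijection $\mathfrak S^\Theta_{\lambda+\rho,\sigma}\to\mathfrak S^{s_i\Theta}_{\lambda+\rho,s_i\sigma}$ which interchanges $z_i$ and $z_{i+1}$ in the weight of each state.
\end{theorem}

We prove this in the next subsection, after deducing Theorem~\ref{thm:B} from it.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The last row contains a single strand, so changing its type alters neither the pattern, nor the weight, nor $\sigma$. Start with all rows of type $\Right$. Change the last row to type $\Left$ and move it to the top by Theorem~\ref{thm:swap}; this applies $\BK_{r-1}\cdots\BK_1$. Then change the new last row and move it to the second position, and so on. In the end all rows have type $\Left$, both $\sigma$ and $\z$ are reversed, and the pattern has been transformed by \eqref{eq:KB}.
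\end{proof}

\subsection{Proof of Theorem~\ref{thm:swap}}
Now let $x$, $y$, $h$ be the occupied columns above, between and below rows $i$ and $i+1$ of a state, before any subtraction. Define $\alpha_j$, $\beta_j$ and $y'_j$ from them by \eqref{eq:BK}. By \eqref{eq:interlace}, the condition on the middle columns is $\alpha_j\leq y_j<\beta_j$ for the types $(\Right,\Left)$ and $\alpha_j<y'_j\leq\beta_j$ for the types $(\Left,\Right)$. So $y\mapsto y'$ is a bijection from the states of type $\Theta$ to those of type $s_i\Theta$.

Put $d=r-n_{i-1}$. Passing to patterns lowers $\alpha_j$ and $y_j$ by $d-j-1$, and lowers $\beta_j$ and $y'_j$ by $d-j$. Hence the bijection acts on patterns as $\BK_n$. Since $\beta_1=x_1$, $\alpha_n=x_{n+1}$ and $\alpha_j+\beta_{j+1}=x_{j+1}+h_j$, we have $|y|+|y'|=|x|+|h|$. So the exponents of $z_i$ and $z_{i+1}$ are interchanged.

It remains to compare the colors. Let $l$ be the number of rows of type $\Left$ above row $i$. For $1\leq j\leq n$ put
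\[
g_j=\begin{cases}\pi_{l+j}&\text{if $y_j=\alpha_j$, or equivalently $y'_j=\beta_j$,}\\ 1&\text{otherwise.}\end{cases}
\]
For $0\leq j\leq n$, let $a_j,b_j\in\{0,1\}$ be the indicators of $x_{j+1}\geq h_j$ and of $x_{j+1}\leq h_j$. They are never both zero, and $a_n=b_0=1$. In \eqref{eq:sort}, the conditions
\[
y_j=x_{j+1},\qquad y_j=h_j,\qquad y'_j=x_j,\qquad y'_j=h_{j-1}
\]
contribute the factors $g_j^{a_j}$, $g_j^{b_j}$, $g_j^{b_{j-1}}$ and $g_j^{a_{j-1}}$, respectively. For the last of these, note that the lower row now has $l+1$ rows of type $\Left$ above it. With the rightmost factor acting first, the two rows therefore act on colors by
\begin{align*}
P_n&=g_1^{b_1}\cdots g_{n-1}^{b_{n-1}}\;g_n\;g_{n-1}^{a_{n-1}}\cdots g_1^{a_1}&&\text{for the types }(\Right,\Left),\\
Q_n&=g_n^{a_{n-1}}\cdots g_2^{a_1}\;g_1\;g_2^{b_1}\cdots g_n^{b_{n-1}}&&\text{for the types }(\Left,\Right).
\end{align*}
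Define $P_j$ and $Q_j$ for $j<n$ by the same formulas. For $1\leq j<n$ we have
\begin{equation}\label{eq:local}
g_j^{b_j}\,g_{j+1}\,g_j^{a_j}=g_{j+1}^{a_j}\,g_j\,g_{j+1}^{b_j}.
\end{equation}
Indeed, if $a_j\neq b_j$ the two sides are the same word. If $a_j=b_j=1$ this is the braid relation, which by idempotence remains true when $g_j$ or $g_{j+1}$ is $1$.

Apply \eqref{eq:local} in the middle of $P_{j+1}$ and commute the powers of $g_{j+1}$ outwards. This gives $P_{j+1}=g_{j+1}^{a_j}P_j\,g_{j+1}^{b_j}$. The $Q_j$ satisfy the same recursion, and $P_1=Q_1=g_1$. Hence $P_n=Q_n$, so each strand has the same color after the two rows in both states.

In both states strand $l+1$ exits from the row of type $\Left$, strand $l+n+1$ exits from the row of type $\Right$, and the strands between them continue in the columns $h$. Thus $\sigma_i$ and $\sigma_{i+1}$ are interchanged, and all other rows are unchanged. \qed

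\end{document}
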